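\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
{\theorembodyfont{\rm}
\newtheorem{rem}{Remark}[section]}
\newtheorem{defe}{Definition}[section]
\numberwithin{equation}{section}

\def\qs{$\quad \square$}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\l{{\mathfrak l}}
\def\h{{\mathfrak h}}
\def\g{{\mathfrak g}}
\def\b{{\mathfrak b}}
\def\o{\otimes}
\def\Ad{\operatorname{Ad}}
\def\Ker{\operatorname{Ker}}
\def\R{{\mathcal R}}
\def\J{{\mathcal J}}

\begin{document}

\title{A short proof of the cocycle condition for the dynamical twists
of generalized Belavin-Drinfeld triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}

\subsection{Dynamical twists}

The nonskewsymmetric classical r-matrices of a simple Lie algebra $\g$
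are indexed by Belavin-Drinfeld triples $(\Gamma_1,\Gamma_2,T)$
\cite{BD}. Schiffmann \cite{S} showed that triples with no nilpotency
condition play the same role for dynamical r-matrices. Etingof,
Schedler, and Schiffmann \cite{ESS} quantized all these r-matrices by
twisting the quantum group $U_q(\g)$. Their twist $\J_T(\lambda)$ is
defined by a linear equation, called the modified ABRR equation, and
their main theorem says that it satisfies the dynamical 2-cocycle
condition. The purpose of this paper is to give a simpler proof of that
theorem, for every semisimple $\g$ and every triple.

\subsection{Proofs of the cocycle condition}

The earlier proofs known to us are of two kinds. Those of the first kind
rearrange products of R-matrices, and treat special triples.

In 1997, Jimbo, Konno, Odake, and Shiraishi \cite{JKOS} and Arnaudon,
Buffenoir, Ragoucy, and Roche \cite{ABRR} settled the case $T=id$. (The
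paper \cite{JKOS} also covers the rotation of the affine diagram of
type $A$.) Both papers write the twist as an infinite product, deduce an
identity for truncated products from the Yang-Baxter equation, and pass
to the limit. In 2000, Isaev and Ogievetsky \cite{IO} sketched an
argument of this kind for the constant twists of nilpotent triples. In
2005, Buffenoir, Roche, and Terras \cite{BRT} gave a recursive proof for
the Cremmer-Gervais triple.

The second kind of proof was introduced in 1999 in \cite{ESS}, and
applies to all triples. Besides the endomorphism $T$ of the positive
Borel subalgebra, it uses an endomorphism $T^{-1}$ of the negative one,
and the identity $(T\o 1)\R=(1\o T^{-1})\R$ for the universal R-matrix.
This leads to left and right ABRR operators, on two and on three tensor
components. One shows that the operators commute in both cases, that the
twist also solves the right equation, and that a common solution of the
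3-component equations is unique. Two computations with Cartan terms then
show that each side of the cocycle condition is a common solution. This
scheme was later carried over to roots of unity by Etingof and Nikshych
\cite{EN} and Negron \cite{N}, and to quiver varieties by Okounkov and
Smirnov \cite[Section 6.1]{OS}.

\subsection{Description of the paper} \label{descr}

Our proof uses only the left equation, which is the one defining $\J_T$.
The point is that the equation satisfied by $(\Delta\o 1)\J_T$ has a
square root (Lemma \ref{root}). Multiplying the square root by the
defining equation, one sees at once that the two sides of the cocycle
condition solve the same linear equation. It then remains to compare
their parts of degree zero.

The mechanism is easiest to see when there are no Cartan terms. Let
$(H,R)$ be a quasitriangular bialgebra, and $H_+$ a subbialgebra with
$R\in H_+\o H$. Let $B$ be a bialgebra endomorphism of $H_+$ with
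$B^{n+1}(x)=\varepsilon(x)1$, and let $B_1$ be its action on the first
tensor component. Put $R_m=B_1^mR$ and $J=R_1\cdots R_n$. Since
$R_{n+1}=1$, we have $J=B_1(RJ)$. In the usual notation for coproducts,
recalled in Section \ref{qg},
\[
J^{12,3}=(R_1^{13}R_1^{23})\cdots(R_n^{13}R_n^{23})
=R_1^{13}(R_1^{23}R_2^{13})\cdots(R_n^{23}R_{n+1}^{13})
=B_1(R^{13}J^{21,3}).
\]
Hence $X=J^{12,3}J^{12}$ satisfies
\[
X=B_1(R^{13}J^{21,3}R^{12}J^{12})=B_1(R^{13}R^{12}X)=R_1^{1,23}\,B_1X .
\]
Iterating, we get $X=J^{1,23}\,B_1^{n+1}X=J^{1,23}J^{23}$, which is the
cocycle condition.

In the general case we replace the regrouping and the iteration by a
single uniqueness lemma, the same one that is needed to define $\J_T$.
The proof needs no infinite products or limits of them. Compared with
\cite{ESS}, it does without $T^{-1}$, the identity
$(T\o 1)\R=(1\o T^{-1})\R$, the right equations, and both commutation
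lemmas, and it has one Cartan computation instead of two. We quote only
the standard facts about $U_q(\g)$ listed in Section \ref{qg}. In
particular, no result of \cite{ESS} is assumed.

\begin{rem}
The construction in Section \ref{twist} is that of \cite{ESS}, which
builds on \cite{ABRR,JKOS}; we include proofs for completeness. The idea
of comparing two solutions of a 3-component equation through their parts
of degree zero is also taken from \cite{ESS}. The closest precursor of
Lemma \ref{root} is the inductive step in \cite[Section 2.4]{JKOS}, where
an infinite product is regrouped much as above. The shape of that lemma
is familiar from the quantum Knizhnik-Zamolodchikov equations, which
follow from an exchange relation and a cyclicity relation \cite{Sm,FR}.
What we believe to be new is the derivation of the cyclicity relation
from uniqueness alone, and its use to eliminate the right equations.
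\end{rem}

\subsection{Contents}

Section \ref{prelim} fixes the notation for triples and quantum groups.

Section \ref{twist} contains the uniqueness lemma, the definition of
$\J_T$, and the statement of the theorem.

Section \ref{proof} contains the proof.

\section{Generalized Belavin-Drinfeld triples and quantum groups}
\label{prelim}

\subsection{Notation on triples}

Throughout, $\g$ is a finite dimensional complex semisimple Lie algebra
with Cartan subalgebra $\h$, set of simple roots $\Gamma$, and positive
Borel subalgebra $\b_+$. We choose a nondegenerate invariant symmetric
form on $\g$ whose restriction to the real span of the roots is positive
definite, and use it to view roots as elements of $\h$. If
$V\subset\h$ is a nondegenerate subspace, then $\Omega_V\in V\o V$
denotes the tensor inverse to the form on $V$.

\begin{defe} \cite{BD,S}
A generalized Belavin-Drinfeld triple is a bijection
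$T:\Gamma_1\to\Gamma_2$ between two subsets of $\Gamma$ such that
$(T\alpha,T\beta)=(\alpha,\beta)$ for all $\alpha,\beta\in\Gamma_1$.
\end{defe}

Fix such a triple, and set
\[
\l=\{y\in\h \mid (y,\alpha)=(y,T\alpha)\text{ for all }\alpha\in\Gamma_1\}.
\]
This subspace is spanned by real vectors, so $\h=\l\oplus\l^\perp$, and
we identify $\l^*$ with $\l$. Let $\rho\in\h$ be defined by
$(\rho,\alpha)=1$ for all $\alpha\in\Gamma$. Note that $\rho\in\l$.

\subsection{Notation on quantum groups} \label{qg}

Let $q=e^{\hbar/2}$, and let $U=U_q(\g)$ be the Drinfeld-Jimbo algebra
over $\C[[\hbar]]$, with generators $h\in\h$ and $e_\alpha,f_\alpha$,
$\alpha\in\Gamma$. The elements of $\h$ are primitive, and
\[
\Delta(e_\alpha)=e_\alpha\o q^{\alpha}+1\o e_\alpha,\qquad
\Delta(f_\alpha)=f_\alpha\o 1+q^{-\alpha}\o f_\alpha .
\]
All algebras and tensor products are $\hbar$-adically completed. We
write $U_0$, $U_+$, $U_-$ for the Hopf subalgebras generated by $\h$, by
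$\h$ and the $e_\alpha$, and by $\h$ and the $f_\alpha$. They are graded
by the eigenvalues of $\operatorname{ad}\rho$, and $U_\pm=U_0\oplus I_\pm$,
where $I_\pm$ is the part of nonzero degree. The projection
$\pi:U_+\to U_0$ is a homomorphism of Hopf algebras.

For $X\in U\o U$ we put $X^{12,3}=(\Delta\o 1)X$,
$X^{21,3}=(\Delta^{op}\o 1)X$, and $X^{1,23}=(1\o\Delta)X$. A subscript
on a map indicates the tensor component in which it acts.

We use the following facts (see \cite{D} and \cite[Chapters 6 and 8]{CP}).

1) The algebras $U$ and $U_\pm$ are topologically free over
$\C[[\hbar]]$, and $U_+/\hbar U_+=U(\b_+)$. The defining relations of
$U_+$ are $[h,h']=0$, $[h,e_\alpha]=(h,\alpha)e_\alpha$, and the quantum
Serre relations.

2) The universal R-matrix $\R$ lies in $q^{\Omega_\h}+I_+\o I_-$, equals
$1$ modulo $\hbar$, and satisfies
\begin{equation} \label{qt}
\R^{12,3}=\R^{13}\R^{23},\qquad \R^{1,23}=\R^{13}\R^{12},\qquad
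\Delta^{op}(x)\R=\R\Delta(x)\quad (x\in U).
\end{equation}
In particular, $\R$ is $\h$-invariant.

Finally, let $\F$ be the field of functions of $\lambda\in\l$ generated
over $\C$ by the $e^{(\lambda,\alpha)}$, $\alpha\in\Gamma$. From now on
we extend scalars to $\F[[\hbar]]$ without changing the notation. Thus an
element of $U\o U$ is a function of $\lambda$ which, in each order in
$\hbar$, is rational in the $e^{(\lambda,\alpha)}$.

\section{The dynamical twist $\J_T$} \label{twist}

\subsection{The extension of $T$}

Let $\h_1$ be the span of $\Gamma_1$. Then $T$ defines an isometric
embedding $\h_1\to\h$, and $\l^\perp=(1-T)\h_1$.

\begin{lemma}
The map $T$ extends uniquely to a linear operator on $\h$ which fixes
$\l$ pointwise. This operator is orthogonal, and $1-T$ is invertible on
$\l^\perp$.
\end{lemma}

{\it Proof.} We may work in the real span of the roots. If $z$ is
orthogonal to $\h_1+\l$, then $z=x-Tx$ with $x\in\h_1$, and
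$(z,z)=2(z,x)=0$. So $\h=\h_1+\l$. For $x\in\h_1$ and $y\in\l$ we have
$(Tx,y)=(x,y)$, so $x+y$ and $Tx+y$ have the same length. Hence
$x+y\mapsto Tx+y$ is a well defined orthogonal operator. Finally,
$(1-T)\l^\perp=(1-T)\h=(1-T)\h_1=\l^\perp$. \qs

\medskip
Put
\[
K=q^{\Omega_\l},\qquad Z=\bigl(T(1-T)^{-1}\o 1\bigr)\Omega_{\l^\perp}.
\]
Since $T$ is orthogonal and $T(1-T)^{-1}+1=(1-T)^{-1}$ on $\l^\perp$, we
have
\begin{equation} \label{Z}
(T\o 1)(Z+\Omega_\h)=Z+\Omega_\l,\qquad (T\o T)Z=Z .
\end{equation}

\begin{rem}
In \cite{ESS} this tensor is written as
$(\frac12(C_T-1)\o 1)\Omega_{\l^\perp}$, where $C_T$ is the Cayley
transform of $T$. Here one has to take $C_T=(1+T)(1-T)^{-1}$, while the
definition in Section 2.2 of the arXiv version gives the opposite sign.
There is no freedom in the matter. The first identity in \eqref{Z}
determines $Z\in\l^\perp\o\l^\perp$, it is forced by the degree zero part
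of equation \eqref{abrr} below, and it is the identity used in Section 4
of \cite{ESS}.
\end{rem}

We extend $T$ further to $U_+$, by sending $e_\alpha$ to $e_{T\alpha}$
for $\alpha\in\Gamma_1$ and to $0$ for $\alpha\notin\Gamma_1$. This
respects the relations and the coproduct of $U_+$, because $T$ is
orthogonal and every monomial of a Serre relation contains both of its
generators. Let
\[
B=T\circ\Ad e^{-\lambda}:U_+\to U_+ ,
\]
so that $Bx=e^{-(\lambda,\mu)}Tx$ if $x$ has weight $\mu$. Then $B$ is a
Hopf algebra endomorphism. It agrees with $T$ on $U_0$ and fixes $\l$, so
it preserves $\l$-weights and degrees, and commutes with $\pi$.

\subsection{The construction of the twist}

\begin{lemma} \label{uniq}
Let $E=U_+^{\o k}\o M$, where $k\ge 1$ and $M$ is a tensor product of
copies of $U$ and $U_-$. Let $u,v\in E$ be equal to $1$ modulo $\hbar$,
and define $A:E\to E$ by
\[
AX=B_1\cdots B_k(uX)\,v .
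\]
Then $1-A$ is invertible on $N=\Ker(\pi_1\cdots\pi_k)$. In particular,
two solutions of $AX=X$ with the same image under $\pi_1\cdots\pi_k$ are
equal.
\end{lemma}

{\it Proof.} The ideal $N$ is stable under $A$ and is a direct summand of
the topologically free module $E$. So it suffices to work modulo $\hbar$,
where $A$ becomes $B^{\o k}\o 1$. Thus we must show that $1-B^{\o k}$ is
invertible on the part of $U(\b_+)^{\o k}$ of any total degree $d\ge 1$.
The PBW filtration exhausts this part by finite dimensional subspaces $V$
stable under $T^{\o k}$ and $\operatorname{ad}\h$. The determinant of
$1-B^{\o k}$ on $V$ is a polynomial in the $e^{-(\lambda,\alpha)}$. At
$\lambda=t\rho$ it equals $\det(1-e^{-td}\,T^{\o k}|_V)$, which tends to
$1$ as $t\to+\infty$. So it is a nonzero element of $\F$. \qs

\begin{prop} \label{exist}
The modified ABRR equation
\begin{equation} \label{abrr}
J=B_1(\R J)\,K^{-1}
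\end{equation}
has exactly one solution $J=\J_T(\lambda)\in U_+\o U_-$ with
$\pi_1J=q^Z$. This solution is $\l$-invariant and lies in
$q^Z+I_+\o I_-$.
\end{prop}

{\it Proof.} Let $AX=B_1(\R X)K^{-1}$. By \eqref{Z},
$\pi_1Aq^Z=q^Z$. So Lemma \ref{uniq} shows that
$J=q^Z+(1-A)^{-1}(Aq^Z-q^Z)$ is the only solution. For $y\in\l$, the
element $[\Delta(y),J]$ solves \eqref{abrr} and is killed by $\pi_1$, so
it is zero. Taking $y=\rho$, we find that $J$ has total degree zero,
which gives the last claim. \qs

\medskip
These are the conditions which define $\J_T$ in
\cite[Proposition 3.1]{ESS}.

\subsection{The main theorem}

\begin{thm} \label{main} {\rm (\cite[Theorem 3.1]{ESS})}
For every generalized Belavin-Drinfeld triple,
\begin{equation} \label{cocycle}
\J_T^{12,3}(\lambda)\,\J_T^{12}(\lambda-\tfrac12\hbar h^{(3)})=
\J_T^{1,23}(\lambda)\,\J_T^{23}(\lambda+\tfrac12\hbar h^{(1)}).
\end{equation}
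\end{thm}

The shifts are defined by Taylor expansion in $\hbar$. Equivalently, the
substitution $\lambda\mapsto\lambda\pm\frac12\hbar h^{(i)}$ multiplies
each exponential $e^{(\lambda,\mu)}$ by $q^{\pm\bar\mu}$ placed in the
$i$-th component, where $\bar\mu$ is the orthogonal projection of $\mu$
to $\l$.

\section{Proof of the main theorem} \label{proof}

\subsection{The equations for the four factors}

Write $J=\J_T(\lambda)$, $J_-=\J_T^{12}(\lambda-\frac12\hbar h^{(3)})$,
and $J_+=\J_T^{23}(\lambda+\frac12\hbar h^{(1)})$. We have to prove that
$J^{12,3}J_-=J^{1,23}J_+$ in $U_+\o U\o U_-$. Each of the four factors
inherits an equation from \eqref{abrr}:
\begin{align}
J^{12,3}&=B_1B_2(\R^{13}\R^{23}J^{12,3})\,(K^{13}K^{23})^{-1}, \label{e1}\\
J^{1,23}&=B_1(\R^{13}\R^{12}J^{1,23})\,(K^{12}K^{13})^{-1}, \label{e2}\\
J_-&=K^{13}B_1(\R^{12}J_-)\,(K^{12}K^{13})^{-1}, \label{e3}\\
J_+&=K^{13}B_2(\R^{23}J_+)\,(K^{13}K^{23})^{-1}. \label{e4}
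\end{align}
The first two are obtained by applying $\Delta$ to one component. For the
other two, consider a term $x\o y$ of $\R J$. By $\l$-invariance, we may
take $x$ and $y$ to have $\l$-weights $\mu$ and $-\mu$. The operator $B$
contributes a factor $e^{-(\lambda,\mu)}$ to this term. The shift in
$J_-$ multiplies this factor by $q^{\mu}$ in the third component, and the
shift in $J_+$ multiplies it by $q^{-\mu}$ in the first. In both cases
this is the effect of conjugation by $K^{13}$.

\subsection{The square root of the modified ABRR equation}

\begin{lemma} \label{root}
One has $J^{12,3}=B_1(\R^{13}J^{21,3})\,(K^{13})^{-1}$.
\end{lemma}

{\it Proof.} Define an operator $S$ on $U_+\o U_+\o U_-$ by
\[
SX=B_1(\R^{13}\,\sigma X)\,(K^{13})^{-1},
\]
where $\sigma$ exchanges the first two components. We must show that $S$
fixes $J^{12,3}$. Since $\sigma SX=B_2(\R^{23}X)(K^{23})^{-1}$, we have
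\[
S^2X=B_1B_2(\R^{13}\R^{23}X)\,(K^{13}K^{23})^{-1}.
\]
So \eqref{e1} says that $S^2$ fixes $J^{12,3}$, and hence it also fixes
$SJ^{12,3}$. Now $\pi_1\pi_2J^{12,3}=q^{Z^{13}+Z^{23}}$, and by \eqref{Z}
\[
\pi_1\pi_2SJ^{12,3}
=T_1\bigl(q^{\Omega_\h^{13}+Z^{13}+Z^{23}}\bigr)(K^{13})^{-1}
=q^{Z^{13}+Z^{23}}.
\]
By Lemma \ref{uniq} with $A=S^2$, the two fixed points coincide. \qs

\subsection{Comparison of the two sides}

\begin{lemma} \label{same}
Both $J^{12,3}J_-$ and $J^{1,23}J_+$ solve the equation
\[
X=B_1(\R^{13}\R^{12}X)\,(K^{12}K^{13})^{-1}.
\]
\end{lemma}

{\it Proof.} Multiplying the identity of Lemma \ref{root} by \eqref{e3},
we get
\[
J^{12,3}J_-=B_1(\R^{13}J^{21,3}\R^{12}J_-)\,(K^{12}K^{13})^{-1},
\]
and $J^{21,3}\R^{12}=\R^{12}J^{12,3}$ by \eqref{qt}. This proves the
first claim. For the second, multiply \eqref{e2} on the right by $J_+$.
The first component of $J_+$ is a series in elements of $\l$, so
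$B_1J_+=J_+$, and $J_+$ commutes with $K^{12}K^{13}$ because $J$ is
$\l$-invariant. \qs

\begin{lemma} \label{zero}
One has $\pi_1(J^{12,3}J_-)=\pi_1(J^{1,23}J_+)$.
\end{lemma}

{\it Proof.} The two sides are $(\pi_1J^{12,3})\,q^{Z^{12}}$ and
$q^{Z^{12}+Z^{13}}J_+$. So we must show that $\pi_1J^{12,3}$ equals
\[
Q=q^{Z^{12}+Z^{13}}J_+\,q^{-Z^{12}}.
\]
Applying $\pi_1$ to \eqref{e1}, we see that $\pi_1J^{12,3}$ solves the
equation
\begin{equation} \label{e5}
X=B_1B_2(q^{\Omega_\h^{13}}\R^{23}X)\,(K^{13}K^{23})^{-1}
\end{equation}
in $U_+\o U_+\o U_-$. The tensor $Z^{12}+Z^{13}$ commutes with $\R^{23}$,
since $\R$ is $\h$-invariant. Therefore, by \eqref{Z},
\begin{align*}
B_1B_2(q^{\Omega_\h^{13}}\R^{23}Q)
&=B_1B_2\bigl(q^{Z^{12}+Z^{13}+\Omega_\h^{13}}\,\R^{23}J_+\,q^{-Z^{12}}\bigr)\\
&=q^{Z^{12}+Z^{13}}\,K^{13}B_2(\R^{23}J_+)\,q^{-Z^{12}}.
\end{align*}
By \eqref{e4} the last expression is $QK^{13}K^{23}$, so $Q$ also solves
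\eqref{e5}. Both solutions have image $q^{Z^{13}+Z^{23}}$ under
$\pi_1\pi_2$, and Lemma \ref{uniq} shows that they are equal. \qs

\medskip
By Lemmas \ref{same} and \ref{zero}, the two sides of \eqref{cocycle}
solve the same equation and have the same image under $\pi_1$. By Lemma
\ref{uniq} with $k=1$, they are equal. This proves Theorem \ref{main}.
\qs

\begin{thebibliography}{ABRR}

\bibitem[ABRR]{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy, and Ph. Roche,
{\it Universal solutions of quantum dynamical Yang-Baxter equations},
Lett. Math. Phys. {\bf 44} (1998), 201--214; arXiv:q-alg/9712037.

\bibitem[BD]{BD} A. A. Belavin and V. G. Drinfeld,
{\it Triangle equations and simple Lie algebras},
Soviet Sci. Rev. Sect. C Math. Phys. Rev. {\bf 4} (1984), 93--165.

\bibitem[BRT]{BRT} E. Buffenoir, Ph. Roche, and V. Terras,
{\it Quantum dynamical coboundary equation for finite dimensional simple
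Lie algebras}, arXiv:math/0512500.

\bibitem[CP]{CP} V. Chari and A. Pressley,
{\it A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[D]{D} V. G. Drinfeld, {\it Quantum groups},
Proceedings of the International Congress of Mathematicians (Berkeley,
1986), Amer. Math. Soc., 1987, 798--820.

\bibitem[EN]{EN} P. Etingof and D. Nikshych,
{\it Dynamical quantum groups at roots of 1},
Duke Math. J. {\bf 108} (2001), 135--168; arXiv:math/0003221.

\bibitem[ESS]{ESS} P. Etingof, T. Schedler, and O. Schiffmann,
{\it Explicit quantization of dynamical r-matrices for finite dimensional
semisimple Lie algebras}, J. Amer. Math. Soc. {\bf 13} (2000), 595--609;
arXiv:math/9912009. Our references follow the arXiv numbering.

\bibitem[FR]{FR} I. Frenkel and N. Reshetikhin,
{\it Quantum affine algebras and holonomic difference equations},
Comm. Math. Phys. {\bf 146} (1992), 1--60.

\bibitem[IO]{IO} A. P. Isaev and O. V. Ogievetsky,
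{\it On quantization of r-matrices for Belavin-Drinfeld triples},
arXiv:math/0010190.

\bibitem[JKOS]{JKOS} M. Jimbo, H. Konno, S. Odake, and J. Shiraishi,
{\it Quasi-Hopf twistors for elliptic quantum groups},
Transform. Groups {\bf 4} (1999), 303--327; arXiv:q-alg/9712029.

\bibitem[N]{N} C. Negron,
{\it Small quantum groups associated to Belavin-Drinfeld triples},
arXiv:1701.00283.

\bibitem[OS]{OS} A. Okounkov and A. Smirnov,
{\it Quantum difference equation for Nakajima varieties},
arXiv:1602.09007.

\bibitem[S]{S} O. Schiffmann,
{\it On classification of dynamical r-matrices},
Math. Res. Lett. {\bf 5} (1998), 13--30.

\bibitem[Sm]{Sm} F. A. Smirnov,
{\it Form factors in completely integrable models of quantum field
theory}, World Scientific, 1992.

\end{thebibliography}

\end{document}
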